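\documentclass[reqno,12pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\DeclareMathOperator*{\Res}{Res}

\title[The Eynard--Orantin recursion via the residue theorem]
{A short proof of the Eynard--Orantin recursion for simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Milanov proved that the ancestor correlators of a simple singularity
satisfy a global Eynard--Orantin recursion on a curve cut out by the
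invariants of the Weyl group. We give a short proof of his theorem.
It consists of two applications of the formula that recovers an exact
differential from its polar parts. The first yields the initial
condition and the second yields the recursion. The local recursion, the
phase form, Saito's formula for the intersection pairing, and the
variation of the semi-simple point are not needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The ancestor invariants of a semi-simple Frobenius manifold obey an
Eynard--Orantin recursion \cite{EO} on a union of discs (see
\cite{DOSS,M1}). For simple singularities, Milanov \cite{M3} replaced the
discs by a compact curve $V$ with an action of the Weyl group $W$. His
proof starts from the local recursion and has three steps. The local
kernel is summed in closed form, by varying the semi-simple point and
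using the homogeneity of the phase form. The sum is then continued to
$V\times V$ and compared with the Bergman kernel, by means of Saito's
formula and the $A$-periods. Finally, the $|W|/2$ residues over each
critical value are folded into one. The last section of \cite{DNOPS}
carries the ideas of \cite{M3} over to other Frobenius manifolds with a
finite reflection group. Non-compact spectral curves for general
semi-simple Frobenius manifolds are constructed in \cite{XZ}, again on the
basis of the local recursion.

The purpose of this paper is to prove Milanov's theorem without these
steps. The correlator forms are exact differentials on $V$, and so are the
Taylor coefficients of the propagator. The residue theorem therefore
expresses both through their polar parts, and each polar part is found by
a few lines of computation at a single ramification point.

Besides the classical theory needed to state the theorem, we quote two
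facts: Givental's expansion \eqref{givental} of a vanishing period, and the
Virasoro constraints of the point in the form \eqref{virasoro}. Both
concern one critical value at a time, hold for every isolated
singularity, and involve neither $V$ nor its Bergman kernel. They are the
facts from which the local recursion is deduced in \cite{M1}, so the proof
in \cite{M3} depends on them too.

Several of our ingredients are borrowed. Deriving a recursion from loop
equations and a Cauchy formula is the method behind \cite{EO}; it was
formalized in \cite{BEO,BS}. The splitting of a cycle into its invariant
and vanishing parts, with the resulting difference of squares, is used in
\cite{M2,M3}. The cancellation of the $R$-matrix in Proposition
\ref{two-point} is a variant of computations in \cite{M1,M2}. Exactness
appears in \cite{M3} as the reason why certain $A$-periods vanish. What we
add is the observation that the Cauchy formula can be applied term by term
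to the unsummed propagator, after which there is no need to compare two
recursions.

\subsection{Singularity theory}
Let $f$ be a weighted-homogeneous polynomial on $\C^3$ with a singularity
of type $A_N$, $D_N$, or $E_N$, and let $v_1,\dots,v_N=1$ be
weighted-homogeneous polynomials giving a basis of its Jacobi algebra $H$.
Put
\[
F_t=f+t_1v_1+\dots+t_Nv_N,\qquad t\in\cB=\C^N,\qquad \one=(0,\dots,0,1)\in\cB .
\]
The standard volume form of $\C^3$ is primitive \cite{S}. It makes $\cB$ a
Frobenius manifold, whose tangent and cotangent spaces are identified with
$H$ and carry the residue pairing $(\ ,\ )$.

We fix a semi-simple point $s\in\cB$ such that the critical values
$u_1,\dots,u_N$ of $F_s$ are pairwise distinct. Let $e_1,\dots,e_N\in H$ be
the normalized idempotents at $s$ and let $R(z)=\sum_{a\ge0}R_az^a$,
$R_0=1$, be Givental's $R$-matrix \cite{G1}, viewed as an operator on $H$.
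They satisfy
\begin{equation}\label{symplectic}
(R(z)e_i,R(-z)e_j)=\delta_{ij},\qquad (e_j,1)\neq0 .
\end{equation}
The total ancestor potential $\cA$ is obtained by applying the quantized
operator $\widehat R$ to a product of $N$ Witten--Kontsevich tau-functions
\cite{G2}. It is a formal function of $\bt\in H[z]$, and the ancestor
correlators are defined by
\[
\cA=e^{\cF/\hbar},\qquad
\cF=\sum_{2g-2+n>0}\frac{\hbar^g}{n!}\,
\langle\bt(\psi_1),\dots,\bt(\psi_n)\rangle_{g,n}.
\]
They are \emph{tame}: a correlator vanishes if its total degree in the
$\psi_i$ exceeds $3g-3+n$ (see \cite{G3}).

\subsection{The period vectors}
Let $\h^*=H_2(f^{-1}(1);\C)$ and let $(\ |\ )$ be minus the intersection
form. The vanishing cycles form a root system in $\h^*$. The monodromy
group is its Weyl group $W$, generated by the reflections
$s_\beta\alpha=\alpha-(\alpha|\beta)\beta$ (see \cite{AGV}). Let $\eta$ be
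a 2-form whose differential is the volume form. For $\alpha\in\h^*$ and
$k\ge-1$ put
\begin{equation}\label{periods}
I^{(k)}_\alpha(t,\la)=-\frac1{2\pi}\,d_t\,\partial_\la^{k+1}
\int_{\alpha_{t,\la}}\eta\ \in\ T^*_t\cB\cong H ,
\end{equation}
where $\alpha_{t,\la}$ is a parallel transport of $\alpha$ to
$F_t^{-1}(\la)$. Periods with $k<-1$ will occur only for $t=s$, for $\la$
near some $u_j$, and for the cycle vanishing there. They are defined by
repeated integration in $\la$ from $u_j$.

By the theorem of Looijenga and Saito \cite{Lo,S}, the period map
identifies $\cB$ with $\h/W$. More precisely, there is a map $t:\h\to\cB$
whose components $t_a$ are homogeneous generators of the ring of
$W$-invariant polynomials, of degrees $2\le d_1\le\dots\le d_N$. The
preimage of the discriminant $\{t:F_t^{-1}(0)\text{ is singular}\}$ is the
union of the reflection mirrors. Off the mirrors $t$ is the monodromy
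covering, so that a point $x$ selects a branch of the periods, and
\begin{equation}\label{period-map}
f_\alpha(x):=\langle\alpha,x\rangle=(I^{(-1)}_\alpha(t(x),0),1).
\end{equation}

\subsection{The spectral curve}\label{sec:curve}
The spectral curve $V\subset\mathbb P^N=\mathbb P(\C\oplus\h)$ is given by
\[
t_a(X)=s_aX_0^{d_a},\qquad 1\le a\le N-1 .
\]
The remaining invariant $t_N$ defines a branched covering $V\to\mathbb P^1$
with Galois group $W$. Put $\la=s_N-t_N$, so that $t(x)=s-\la(x)\one$ on the
affine part of $V$. Since $F_t^{-1}(\la)$ depends only on $t-\la\one$, a
general point $x\in V$ selects a branch of $I^{(k)}_\alpha(s,\la(x))$. We
denote it by $I^{(k)}_\alpha(x)$.

The following properties of $V$ are checked in Appendix \ref{app}. It is a
compact connected Riemann surface, and its points at infinity lie on no
mirror. The zeros of $d\la$ form the set $P=\la^{-1}\{u_1,\dots,u_N\}$. At
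a point $p\in P$ over $u_j$, the function $\zeta=\sqrt{2(\la-u_j)}$ is a
local coordinate. The stabilizer of $p$ is $\{1,\theta_p\}$, where
$\theta_p=s_\beta$ and $\pm\beta$ are the cycles that vanish at $p$. In
particular, $\theta_p$ acts by $\zeta\mapsto-\zeta$.

\subsection{The Eynard--Orantin recursion}
For $2g-2+n>0$ the correlator forms are
\[
\omega_{g,n}^{\alpha_1,\dots,\alpha_n}(x_1,\dots,x_n)=
\big\langle\phi_+^{\alpha_1}(x_1;\psi_1),\dots,
\phi_+^{\alpha_n}(x_n;\psi_n)\big\rangle_{g,n},
\]
where $\phi^\alpha_+(x;z)=\sum_{k\ge0}dI^{(k)}_\alpha(x)(-z)^k$. Let
$B(x,y)$ be the Bergman kernel of $V$ for some Torelli marking. We only
need that it is a symmetric bidifferential, holomorphic off the diagonal,
and equal to $d\xi\,d\xi'/(\xi-\xi')^2$ plus a holomorphic term in any
local coordinate. The initial condition of the recursion is
\begin{equation}\label{w02}
\omega_{0,2}^{\alpha,\alpha'}(x,y)=\sum_{w\in W}(\alpha|w\alpha')\,B(x,wy).
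\end{equation}
If $x=wy$, with $y$ a general point, its value is understood as
\begin{equation}\label{regularized}
\lim_{y'\to y}\Big(\omega_{0,2}^{\alpha,\alpha'}(x,y')
-(\alpha|w\alpha')\frac{d\la(x)\,d\la(y')}{(\la(x)-\la(y'))^2}\Big).
\end{equation}
We set $\omega_{0,1}=0$ and $\omega_{-1,n}=0$. Fix $\gamma\in\h^*$ such
that $(\gamma|\beta)\ne0$ for every root $\beta$. \emph{Omitted
superscripts are equal to $\gamma$}; thus
$\omega_{g,n}=\omega_{g,n}^{\gamma,\dots,\gamma}$ and
$\omega^\alpha_{g,n}=\omega_{g,n}^{\alpha,\gamma,\dots,\gamma}$.

\begin{theorem}[{\cite[Theorem 1.1]{M3}}]\label{t1}
Let $g,n\ge 0$, $2g-1+n>0$, and $S=\{1,\dots,n\}$. Then
\begin{multline*}
\omega_{g,n+1}(x_0,x_S)=\sum_{p\in P}\Res_{y=p}
\frac{\frac12\int_y^{\theta_py}B(x_0,\cdot)}
{(f_\gamma(y)-f_\gamma(\theta_py))\,dt_N(y)}
\Big(\omega_{g-1,n+2}(y,\theta_py,x_S)\\
+\sum_{\substack{g'+g''=g\\ S'\sqcup S''=S}}
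\omega_{g',|S'|+1}(y,x_{S'})\,\omega_{g'',|S''|+1}(\theta_py,x_{S''})\Big).
\end{multline*}
\end{theorem}

We also recover the two accompanying results of \cite{M3}. The form
\eqref{w02} is the analytic continuation of the propagator of the periods
(Proposition \ref{two-point}), and it does not depend on the Torelli
marking (Corollary \ref{symmetry}).

Two points in the formulation of \cite{M3} have been made explicit above.
First, the recursion there presupposes that $V$ is smooth and that each
point of $P$ lies on a single mirror. For a semi-simple $s$ this holds
exactly when the $u_j$ are distinct (Lemma \ref{smooth}), so our assumption
excludes no case in which that recursion is defined. Second, in \cite{M3}
the letter $\la$ denotes both the covering $t_N$ and the argument of the
periods. We keep them apart, because $dt_N=-d\la$.

\section{The period vectors and the Bergman kernel}

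In this section we locate the poles of the periods on $V$ and derive the
initial condition \eqref{w02}.

\subsection{The poles of the period vectors}

\begin{lemma}\label{poles}
Let $k\ge0$ and $\alpha\in\h^*$.
\begin{enumerate}
\item[(a)] The function $I^{(k)}_\alpha$ is meromorphic on $V$ with poles
only in $P$, and $I^{(k)}_{w\alpha}(wx)=I^{(k)}_\alpha(x)$ for $w\in W$.
\item[(b)] If $p\in P$ and $\theta_p\alpha=\alpha$, then $I^{(k)}_\alpha$
is holomorphic at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integral in \eqref{periods} depends only on $t-\la\one$, and the unit
vector field is $\partial_{t_N}$. Hence \eqref{period-map} gives
\[
I^{(k)}_\alpha(x)=(-1)^{k+1}\sum_{a=1}^N
(\partial_{t_a}\partial_{t_N}^kf_\alpha)(x)\,dt_a\ \in\ T_s^*\cB .
\]
The $\partial_{t_a}$ lift to $W$-invariant rational vector fields on $\h$,
regular off the mirrors. This proves (a) on the affine part of $V$. The
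coefficient of $dt_a$ is homogeneous of degree $1-d_a-kd_N<0$. It is
therefore regular at the points at infinity of $V$, which lie on no
mirror. In case (b) the function $f_\alpha$ is invariant under the
stabilizer of $p$, so near $p$ it is a holomorphic function of $t$.
\end{proof}

Suppose that $\beta$ vanishes at a point $p\in P$ over $u_j$. Givental's
expansion (\cite{G3}; see also \cite[\S2.3]{M1}) says that near $p$, for a
suitable sign of the coordinate $\zeta$,
\begin{equation}\label{givental}
I^{(k)}_\beta=\sum_{a\ge0}(-1)^aJ^{(k-a)}(\zeta)\,R_ae_j,\qquad k\in\mathbb Z,
\end{equation}
where the $J^{(k)}$ are the periods of the $A_1$-singularity:
\[
J^{(m)}(\zeta)=\frac{2(-1)^m(2m-1)!!}{\zeta^{2m+1}},\qquad
J^{(-m-1)}(\zeta)=\frac{2\,\zeta^{2m+1}}{(2m+1)!!},\qquad m\ge0 .
\]
In particular, $f_\beta=2(e_j,1)\zeta+O(\zeta^3)$ has a simple zero at $p$.

\subsection{The Cauchy formula}
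For $p\in P$, $x\notin P$, and $y$ near $p$, put
$b_p(x,y)=\int_p^yB(x,\cdot)$.

\begin{lemma}\label{cauchy}
If $G$ is a meromorphic function on $V$ with poles only in $P$, then
\[
dG(x)=\sum_{p\in P}\Res_{y=p}\ b_p(x,y)\,dG(y).
\]
\end{lemma}

\begin{proof}
The residues of $G(y)B(x,y)$, as a form in $y$, add up to zero. The residue
at $y=x$ is $dG(x)$. Integrating by parts, we see that the residue at $p$
is $-\Res_{y=p}b_p(x,y)\,dG(y)$.
\end{proof}

Note that the right-hand side involves only the polar parts of $dG$.

\subsection{The propagator}
Let $\Omega(\varphi_1,\varphi_2)=\Res_{z=0}(\varphi_1(-z),\varphi_2(z))\,dz$.
If $\beta$ vanishes at $q\in P$ and $y$ is near $q$, put
$\phi_-^\beta(y;z)=\sum_{k<0}dI_\beta^{(k)}(y)(-z)^k$. From now on we
suppress the argument $z$.

\begin{proposition}\label{two-point}
Let $\beta$ vanish at $q\in P$, and let $\alpha\in\h^*$ and $x\notin P$.
Then the propagator $\Omega(\phi_+^\alpha(x),\phi_-^\beta(y))$ is the Taylor
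series of $\omega_{0,2}^{\alpha,\beta}(x,y)$ at $y=q$.
\end{proposition}

\begin{proof}
Let $\la(q)=u_j$ and let $\zeta=\zeta(y)$ be the coordinate in
\eqref{givental}. The propagator is $d_yK$, where
\[
K(x,y)=\sum_{k\ge0}(-1)^{k+1}\big(dI^{(k)}_\alpha(x),I^{(-k-1)}_\beta(y)\big).
\]
The $k$th term is $O(\zeta^{2k+1})$. Thus $K$ is a formal power series in
$\zeta$, and by Lemma \ref{poles}(a) we may apply Lemma \ref{cauchy} to
each of its coefficients.

Let us find the polar part in $x$ at a point $p\in P$ over $u_i$. Let
$\beta'$ vanish at $p$ and let $\xi=\xi(x)$ be the corresponding
coordinate. By Lemma \ref{poles}(b) we may replace $\alpha$ by
$\frac12(\alpha|\beta')\beta'$. Substitute \eqref{givental} for both
periods. Since $dJ^{(m)}(\xi)$ is holomorphic for $m<0$, only the terms
with $m=k-a\ge0$ matter, and the polar part is
\[
\frac{(\alpha|\beta')}{2}\sum_{m,a,b\ge0}(-1)^{m+1+b}\,(R_ae_i,R_be_j)\,
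dJ^{(m)}(\xi)\,J^{(-m-1-a-b)}(\zeta).
\]
By \eqref{symplectic}, the terms with a given $m$ and a given $a+b>0$
cancel. What remains is
\begin{equation}\label{polar}
\delta_{ij}\,(\alpha|\beta')\sum_{m\ge0}\frac{2\,\zeta^{2m+1}\,d\xi}{\xi^{2m+2}} .
\end{equation}

Hence only the points $p=wq$, $w\in W/\{1,s_\beta\}$, contribute to the
Cauchy formula. At such a point we can take $\beta'=w\beta$ and
$\xi=\zeta\circ w^{-1}$. The residue of the series in \eqref{polar} against
a holomorphic germ $h(\xi)$ is $h(\zeta)-h(-\zeta)$, and the points with
$\xi=\pm\zeta(y)$ are $wy$ and $ws_\beta y$. Using $s_\beta\beta=-\beta$, we
get
\begin{align*}
K(x,y)&=\sum_{w\in W/\{1,s_\beta\}}(\alpha|w\beta)
\big(b_{wq}(x,wy)-b_{wq}(x,ws_\beta y)\big)\\
&=\sum_{w\in W}(\alpha|w\beta)\,b_{wq}(x,wy).
\end{align*}
Applying $d_y$ completes the proof.
\end{proof}

\begin{corollary}\label{symmetry}
The form \eqref{w02} is the same for all Torelli markings, and
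\[
\omega_{0,2}^{v\alpha,w\alpha'}(vx,wy)=\omega_{0,2}^{\alpha,\alpha'}(x,y)
=\omega_{0,2}^{\alpha',\alpha}(y,x),\qquad v,w\in W .
\]
\end{corollary}

\begin{proof}
Invariance under $w$ is clear from \eqref{w02}. The propagator does not
involve the marking, and by Lemma \ref{poles}(a) it is invariant under
$(\alpha,x)\mapsto(v\alpha,vx)$. Since $V$ is connected, both properties
pass to $\omega_{0,2}^{\alpha,\beta}$ whenever $\beta$ vanishes at a point
of $P$. Such $\beta$ form a $W$-stable set, so they span $\h^*$. Finally,
averaging over $v$ gives the symmetric expression
$\omega_{0,2}^{\alpha,\alpha'}(x,y)=|W|^{-1}\sum_{v,w}(v\alpha|w\alpha')B(vx,wy)$.
\end{proof}

\section{From the Virasoro constraints to the global recursion}

Fix $g$ and $n$ as in Theorem \ref{t1}, points $x_1,\dots,x_n\notin P$, a
point $p\in P$, and a cycle $\beta$ vanishing at $p$. Write
$\theta=\theta_p$. For $y$ near $p$ put
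\[
Q(\alpha,\alpha')=\omega^{\alpha,\alpha'}_{g-1,n+2}(y,y,x_S)
+\sum_{\substack{g'+g''=g\\ S'\sqcup S''=S}}
\omega^{\alpha}_{g',|S'|+1}(y,x_{S'})\,
\omega^{\alpha'}_{g'',|S''|+1}(y,x_{S''}).
\]
This is a meromorphic quadratic differential in $y$, bilinear in
$\alpha,\alpha'$. By Lemma \ref{poles}(a) and Corollary \ref{symmetry}, it
is symmetric, it satisfies
$\theta^*Q(\alpha,\alpha')=Q(\theta\alpha,\theta\alpha')$, and the large
bracket in Theorem \ref{t1} equals $Q(\gamma,\theta\gamma)$. We write
$O(d\la^2)$ for $d\la(y)^2$ times a function holomorphic at $p$.

\subsection{The loop equations}
Let $\partial$ be the derivative with respect to $\bt$ in the direction
$\phi_+^\beta(y)$. Givental's quantization of $\phi_+^\beta+\phi_-^\beta$,
with the dilaton shift included, is
\[
\widehat\phi=-\hbar^{1/2}\,\partial
+\hbar^{-1/2}\,\Omega(\phi_-^\beta(y),\bt-z\cdot 1).
\]
Let $\Pi(y)$ be the value at $x=y$ of
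$\Omega(\phi_+^\beta(x),\phi_-^\beta(y))-2\,d\la(x)d\la(y)/(\la(x)-\la(y))^2$.
Then, coefficientwise in $\hbar$ and $\bt$,
\begin{equation}\label{virasoro}
\big({:}\,\widehat\phi^{\,2}\,{:}+\Pi\big)\,\cA=O(d\la^2),
\end{equation}
where the normal ordering puts $\partial$ on the right. For the
$A_1$-singularity these are the Virasoro constraints of the
Witten--Kontsevich tau-function. The general case is their conjugate by
$\widehat R$, in view of \eqref{givental}; see \cite[\S3.3]{M1} and
\cite{BM}.

\begin{lemma}\label{loop}
\begin{enumerate}
\item[(a)] If $\theta\alpha=\alpha$, then $Q(\alpha,\alpha)=O(d\la^2)$.
\item[(b)] We have
$Q(\beta,\beta)=-2f_\beta(y)\,d\la(y)\,\omega^\beta_{g,n+1}(y,x_S)+O(d\la^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A $\theta$-invariant 1-form that is holomorphic at $p$ is divisible by
$\zeta d\zeta=d\la$. The forms occurring in $Q(\alpha,\alpha)$ are
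$\theta$-invariant in each variable that carries $\alpha$, so it suffices to
see that they are holomorphic at $p$ in these variables. For the stable
forms this is Lemma \ref{poles}(b). For $\omega_{0,2}^\alpha(y,x_i)$ it
holds because $x_i\notin P$. There remains the difference in
\eqref{regularized}, with $\alpha'=\alpha$ and $w=1$. Near $(p,p)$ only the
terms of \eqref{w02} indexed by $1$ and $\theta$ are singular, and both
have the coefficient $(\alpha|\alpha)$. The subtracted term cancels their
singularities, because
\[
\frac{d\zeta\,d\zeta'}{(\zeta-\zeta')^2}-\frac{d\zeta\,d\zeta'}{(\zeta+\zeta')^2}
=\frac{d\la\,d\la'}{(\la-\la')^2}.
\]

(b) We have $\Omega(\phi_-^\beta,z\cdot1)=(dI_\beta^{(-2)},1)=f_\beta\,d\la$.
Multiplying \eqref{virasoro} by $\hbar\cA^{-1}$ therefore gives
\[
\big(\partial\cF+\Omega(\bt,\phi_-^\beta)+f_\beta\,d\la\big)^2
+\hbar\big(\partial^2\cF+\Pi\big)=O(d\la^2).
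\]
Differentiate in the directions
$\phi_+^\gamma(x_1),\dots,\phi_+^\gamma(x_n)$, set $\bt=0$, and take the
coefficient of $\hbar^g$. By tameness and \eqref{givental}, each power of
$\zeta$ receives finitely many contributions. The derivatives of $\cF$ give
the stable forms in (b). Proposition \ref{two-point} and Corollary
\ref{symmetry} give the unstable ones:
\[
\Omega(\phi_+^\gamma(x_i),\phi_-^\beta(y))=\omega_{0,2}^{\beta,\gamma}(y,x_i),
\qquad \Pi(y)=\omega_{0,2}^{\beta,\beta}(y,y).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Put $c=(\gamma|\beta)/2\neq0$ and $\gamma'=\gamma-c\beta$. Then
$\theta\gamma'=\gamma'$ and $\theta\gamma=\gamma'-c\beta$, so that
\[
\rho_p(y):=\frac{Q(\gamma,\theta\gamma)}{(f_\gamma(y)-f_\gamma(\theta y))\,d\la}
=\frac{Q(\gamma',\gamma')-c^2\,Q(\beta,\beta)}{2c\,f_\beta\,d\la}.
\]
The form $d\la/f_\beta$ is holomorphic at $p$, since $f_\beta$ has a simple
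zero there. Using first Lemma \ref{loop} and then Lemma \ref{poles}(b), we
find that modulo forms holomorphic at $p$
\[
\rho_p(y)\equiv c\,\omega^\beta_{g,n+1}(y,x_S)\equiv\omega_{g,n+1}(y,x_S).
\]
By tameness, $\omega_{g,n+1}(\cdot,x_S)$ is the differential of a finite
linear combination of components of the $I^{(k)}_\gamma$, $k\ge0$. Lemmas
\ref{poles}(a) and \ref{cauchy} now yield
\[
\omega_{g,n+1}(x_0,x_S)=\sum_{p\in P}\Res_{y=p}\ b_p(x_0,y)\,\rho_p(y).
\]
Since $\theta_p^*\rho_p=-\rho_p$, the residue does not change if
$b_p(x_0,y)$ is replaced by its odd part
$-\frac12\int_y^{\theta_py}B(x_0,\cdot)$. As $d\la=-dt_N$, this is the
required formula.\qed

\appendix

\section{The geometry of the spectral curve}\label{app}

Here we verify the properties of $V$ listed in Section \ref{sec:curve}. We
assume only that $s$ is semi-simple, that is, that the critical values of
$F_t$ are coordinates near $t=s$.

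\begin{lemma}\label{smooth}
The curve $V$ is smooth if and only if $u_1,\dots,u_N$ are pairwise
distinct. In that case it has all the properties listed in Section
\ref{sec:curve}.
\end{lemma}

\begin{proof}
Let $[0:X]\in V$. Then $t(X)=t_N(X)\one$, and $t_N(X)\ne0$ because
$X\neq0$. The only critical value of $f+t_N(X)$ is $t_N(X)$, so $X$ lies on
no mirror. Hence $dt_1,\dots,dt_{N-1}$ are independent at $X$, and $V$ is
smooth at $[0:X]$.

The affine part of $V$ is the preimage of the line $\{s-\la\one\}$. Away
from $P$ the map $t$ is a local isomorphism, so $\la$ is a coordinate on
$V$. Let $p\in P$, and number the critical values so that $\la(p)=u_i$
exactly for $i\le m$. The critical values $U_1,\dots,U_N$ of $F_t$ are
coordinates near $t(p)$, in which the discriminant is $U_1\cdots U_m=0$.
The stabilizer of $p$ is the local monodromy group. By the
Picard--Lefschetz formula it is generated by the reflections in $m$
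disjoint, hence orthogonal, vanishing cycles, one for each branch $U_i=0$.
It follows that $\sqrt{U_1},\dots,\sqrt{U_m},U_{m+1},\dots,U_N$ are
coordinates on $\h$ near $p$. On our line $U_i=u_i-\la$, so the germ of $V$
at $p$ is isomorphic to $\{\zeta_1^2=\dots=\zeta_m^2\}\subset\C^m$, where
$\zeta_i=\sqrt{-2U_i}$. It is smooth exactly when $m=1$. In that case
$\zeta_1=\sqrt{2(\la-u_1)}$ is a coordinate and the stabilizer is generated
by one reflection.

Finally, $V$ is connected because it is a projective complete intersection
of positive dimension.
\end{proof}

\end{document}
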